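\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\newtheorem*{theoD}{Theorem D}
\newtheorem*{theoE}{Theorem E}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\bS}{\mathbf S}
\newcommand{\HH}{\mathbf H}
\newcommand{\bh}{\mathbf h}
\newcommand{\be}{\mathbf e}
\newcommand{\sK}{\mathsf K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
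\newcommand{\cY}{\mathcal Y}
\newcommand{\bcM}{\overline{\mathcal M}}
\newcommand{\Lev}{\mathcal L^{\mathrm{ev}}}
\newcommand{\Lodd}{\mathcal L^{\mathrm{odd}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}

\title[Colored points and $\overline{\mathcal M}_{2,n}$]{Colored points and the Hodge--Deligne polynomials of $\overline{\mathcal M}_{2,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kiem's closed formula for the $\bS_n$-equivariant Hodge--Deligne polynomials of $\overline{\mathcal M}_{2,n}$. The change of variables between maximal and minimal weights is read off from the cohomology of projective space. Coloring the marked points, instead of labeling them, reduces the sum over stable graphs to a bijection, and filling in the punctures leaves only a few elementary vertex terms. From the resulting form of the formula we derive by hand the applications that Kiem obtained by computer. In particular, the even degree cohomology of $\overline{\mathcal M}_{2,n}$ is of Hodge--Tate type exactly for $n\le20$, and $H^{23,1}(\overline{\mathcal M}_{2,21})$ has Frobenius characteristic $s_1\cdot h_2[e_{10}]$.
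\end{abstract}
\maketitle

\section{Introduction}\label{S1}

The symmetric group $\bS_n$ acts on the moduli space $\bcM_{g,n}$ of stable pointed curves, and one would like to know each $H^{p,q}(\bcM_{g,n})$ as a representation. Getzler solved this problem in genus zero and one \cite{Get95a,Get98}. In any genus, Getzler and Kapranov \cite{GK} expressed the answer through the equivariant Euler characteristics of the open moduli spaces. Diaconu \cite{Dia} made this explicit in genus two by a semi-classical expansion, and Kannan and Song \cite{KS} did so in each fixed genus with symmetric functions for wreath products. Kiem \cite{Ki} then found a closed formula in genus two, in terms of dimensions of spaces of cusp forms.

Our aim is a simpler proof of Kiem's formula, which is the combination of Theorems A and C below. We reprove all five theorems in the introduction of \cite{Ki} and keep their letters. The statements are Kiem's, up to normalization, and no result of \cite{Ki} is used in the proofs.

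We work with symmetric power series in $t_1,t_2,\dots$ over $\QQ[u,v]$, with the usual notation $p_k,h_k,e_k,s_\lambda$ of \cite{Mac}, and we put $x=uv$. Let $f^{[\ell]}$ be the result of raising all the variables $u,v,t_i$ in $f$ to the power $\ell$. The plethysm $f\circ f'$ is the $\QQ[u,v]$-linear substitution $p_\ell\mapsto (f')^{[\ell]}$ in $f$. Set
\[
\bh(z)=\sum_{n\ge0}z^nh_n,\qquad \be(z)=\sum_{n\ge0}z^ne_n,\qquad \bh=\bh(1),\qquad P=\bh\cdot\bh(x),
\]
so that $\be(-1)=1/\bh$ and $\be(1)=\bh/\bh^{[2]}$. The symbol $\HH^{\bS}$ denotes the equivariant Hodge--Deligne polynomial, and $\HH^{\bS,\alpha}$ its twist by an automorphism $\alpha$ (see \S\ref{S2.2}). The homomorphism $\rk$, with $p_1\mapsto y$ and $p_k\mapsto0$ for $k\ge2$, forgets the actions and produces exponential generating functions.

\subsection{Comparing the weights}
Hassett's space $\bcM_{g,(0^+)^n}$ \cite{Has} parametrizes nodal curves with $n$ smooth marked points, which may coincide, such that $\omega(\epsilon\sum z_i)$ is ample for all small $\epsilon>0$. Let
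\[
\cH_g=\sum_{n\ge0}\HH^{\bS}_{\bcM_{g,n}},\qquad \cL_g=\sum_{n\ge0}\HH^{\bS}_{\bcM_{g,(0^+)^n}}.
\]

\begin{theoA}[\S\ref{S3}]
For $g\ge2$ we have $\cL_g=\cH_g\circ Z$ and $\cH_g=\cL_g\circ W$, where $W$ is the plethystic inverse of
\[
Z=h_1-\sum_{n\ge3}(x+\dots+x^{n-2})h_n=\frac{x^2(\bh-1)-\bh(x)+1}{x(x-1)}.
\]
In particular, $(\rk\cL_g)(y)=(\rk\cH_g)(z)$ for $z=\dfrac{x^2e^y-x^2-e^{xy}+1}{x(x-1)}$.
\end{theoA}

Kannan, Serpente and Yun \cite{KSY} showed that such a substitution exists, and we use their two decompositions of the moduli spaces. Kiem computed $Z$ from Getzler's formula for configuration spaces \cite{Get95b} by M\"obius inversion. The numerical statement also has proofs by wall crossing \cite{Ki,Cot}. We observe that the same substitution relates $\bcM_{0,n+1}$ to Kapranov's model $\PP^{n-2}$ \cite{Kap}. This determines $Z$ with no knowledge of the cohomology of $\cM_{0,n}$ or $\bcM_{0,n}$.

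\subsection{The sum over stable graphs}
For a stable graph $\Gamma$ of genus $g$ without legs, let $\cL_\Gamma$ be the contribution to $\cL_g$ of the curves whose unpointed stabilization has dual graph $\Gamma$. Thus $\cL_g=\sum_\Gamma\cL_\Gamma$. A vertex $w$ has genus $g_w$ and valency $m_w$, and $\Aut\Gamma$ acts on the half-edges.

Let $\cC\to\cM_{g,m}$ be the universal curve and $\mathring\cC$ the complement of its $m$ sections. Write $\cC^\bullet$ and $\mathring\cC^\bullet$ for their sequences of fiber powers, on which $\beta\in\bS_m$ acts by relabeling the sections. Let $L(n)$ be the Losev--Manin space \cite{LM} of chains of lines with two ends and $n$ light points, where $L(0)$ consists of the empty chain. Let $\iota$ reverse the chains. Put
\[
A^\beta_{g,m}=\HH^{\bS,\beta}_{\mathring\cC^\bullet},\quad C=\HH^{\bS}_L,\quad D=\HH^{\bS,\iota}_L;\qquad
\bar A^\beta_{g,m}=\HH^{\bS,\beta}_{\cC^\bullet},\quad c=\frac C{\bh^2},\quad d=\frac D{\bh^{[2]}}.
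\]

\begin{theoB}[\S\ref{S4}]
For $g\ge2$,
\begin{equation}\label{graph}
\cL_\Gamma=\frac1{|\Aut\Gamma|}\sum_{\alpha\in\Aut\Gamma}\ \prod_w\Big(A^{\alpha^{\ell(w)}}_{g_w,m_w}\Big)^{[\ell(w)]}\prod_e\big(B^\alpha_e\big)^{[\ell(e)]}.
\end{equation}
Here $w$ and $e$ run over representatives of the $\alpha$-orbits of vertices and edges, and $\ell$ is the length of the orbit. The factor $B^\alpha_e$ is $D$ if $\alpha^{\ell(e)}$ reverses $e$, and $C$ otherwise. These series are
\begin{equation}\label{CD}
C=\frac{x-1}{x-\bh(x)\be(-1)},\qquad D=\frac{x+\bh(x)\be(1)}{x+1}\,C^{[2]}.
\end{equation}
Formula \eqref{graph} also holds with $(\bar A,c,d)$ in place of $(A,C,D)$.
\end{theoB}

Like the proofs in \cite{KS,Ki}, ours stratifies by dual graphs and averages over $\Aut\Gamma$. Those proofs must follow how $\Aut\Gamma$ and $\bS_n$ together move the distributions of the labels over the graph. Following P\'olya, we give the points colors instead of labels. The group $\bS_n$ then disappears, and each stratum is the quotient of an ordinary Cartesian product by $\Aut\Gamma$.

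\subsection{Genus two}
On each of $\cM_{1,m}$, $\cM_2$ and $\cA_2$, let $V$ be the local system given by $H^1$ of the universal family. With $\mathbb S_\lambda$ the Schur functor and $\lambda'$ the conjugate partition, let
\[
E,\ F,\ G\ =\ \sum_\lambda(-1)^{|\lambda|}s_{\lambda'}\,\HH_{M;\mathbb S_\lambda V}\qquad\text{for}\quad M=\cM_{1,1},\ \cM_2,\ \cA_2\ \text{ respectively.}
\]

\begin{theoC}[\S\ref{S5}]
Let $\partial=\partial/\partial p_1$. The seven strata of $\bcM_2$ contribute to $\cL_2$ as follows:
\begin{align*}
\cL_\varnothing&=PF,\\
\cL_{\Gamma_1}&=\tfrac12\big[P^2E^2c+P^{[2]}E^{[2]}d\big],\\
\cL_{\Gamma_0}&=\tfrac12P\big[(xE+\partial E)c+(xE-\partial E)d\big],\\
\cL_{\Gamma_a}&=\tfrac12P^2E\,c(c+d),\\
\cL_{\Gamma_b}&=\tfrac18P\big[(x-2)(c^2+d^2+2c^{[2]})+2x(cd+d^{[2]})\big],\\
\cL_{\Gamma_c}&=\tfrac1{12}\big[P^2(c^3+3cc^{[2]}+2c^{[3]})+P^{[2]}(d^3+3dc^{[2]}+2d^{[3]})\big],\\
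\cL_{\Gamma_d}&=\tfrac18\big[P^2c(c+d)^2+2P^{[2]}d(c^{[2]}+d^{[2]})\big].
\end{align*}
The series $E$ and $F$ are given in terms of cusp forms by Proposition \ref{EFG}.
\end{theoC}

Substituting the definitions of $P,c,d$ gives \cite[Theorem 6.2]{Ki} term by term. Its numerical form \cite[Theorem C]{Ki} follows by applying $\rk$, which sends $P,c,d$ to $e^{(1+x)y}$, $e^{-2y}\rk C$, $\rk D$, sends $E^{[2]}$ to $x^2$, and sends every other factor $f^{[\ell]}$ above to $1$.

\subsection{Even degree classes off the diagonal}
In \cite{Ki}, the next two theorems rest on a computer evaluation of the formula. We need only the expansions of $c$ and $d$ up to degree two.

\begin{theoD}[\S\ref{S6.1}]
The even degree cohomology of $\bcM_{2,n}$ is of Hodge--Tate type if and only if $n\le20$. For $n=21$, its off-diagonal part is $H^{23,1}\oplus H^{1,23}$. Each summand has dimension $1939938$ and Frobenius characteristic
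\[
s_1\cdot h_2[e_{10}]=\sum_{k=0}^{10}s_{2^k1^{21-2k}}+\sum_{a\in\{1,3,5,7,9\}}s_{3\,2^a1^{18-2a}}.
\]
The tautological and algebraic classes on $\bcM_{2,21}$ satisfy $RH^{24}\subsetneq H^{24}_{\mathrm{alg}}\subsetneq H^{24}$.
\end{theoD}

As in \cite{Ki}, the first strict inclusion is a theorem of van Zelm \cite{vZ}. The assertion for $n\le20$ can also be extracted from Petersen's work \cite{Pet2}, which uses the decomposition theorem.

\subsection{Odd degree classes}
Let $V_\lambda$ be the irreducible representation with characteristic $s_\lambda$.

\begin{theoE}[\S\ref{S6.2}]
For $n\le9$, the space $\bcM_{2,n}$ has no odd cohomology. For $n=10$, the odd cohomology is $H^{12,1}\oplus H^{1,12}$, and both summands are the sign representation. For $n=11$, we have $H^{12,1}\cong(V_{21^9}\oplus V_{1^{11}})^{\oplus2}$. The only nonzero $H^{p,0}(\bcM_{2,n})$ with $p>0$ and $n\le14$ is $H^{17,0}(\bcM_{2,14})\cong V_{2^7}$, of dimension $429$, and it arises from the Saito--Kurokawa lift $\chi_{10}$.
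\end{theoE}

For the link between holomorphic forms on $\bcM_{2,n}$ and Siegel cusp forms, see also \cite{FP,CLPW}.

\subsection*{Layout}
Two lemmas on colored points are proved in \S\ref{S2}. Theorems A, B and C are proved in \S\ref{S3}, \S\ref{S4} and \S\ref{S5}, and Theorems D and E in \S\ref{S6}.

\subsection*{Conventions}
We work over $\CC$, with rational cohomology. A moduli stack is replaced by its coarse space unless it carries a family or a local system. We use freely that excision, the K\"unneth formula and the Leray spectral sequence respect mixed Hodge structures \cite{Sai}. The symbol $O(n)$ stands for terms of degree at least $n$ in the $t_i$.

\section{Preliminaries}\label{S2}

\subsection{Graded varieties}
A \emph{graded variety} is a disjoint union $Y=\bigsqcup_\mu Y_\mu$ of quasi-projective varieties, indexed by the monomials $\mu$ in $t_1,t_2,\dots$. Morphisms preserve the grading, and a product is graded by multiplying monomials. For an automorphism $\alpha$ of finite order, put
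\[
\HH^\alpha_Y=\sum_{\mu,k,p,q}(-1)^k\tr\big(\alpha\,|\,\gr_F^p\gr^W_{p+q}H^k_c(Y_\mu)\big)\,u^pv^q\mu .
\]
We omit $\alpha$ when it is the identity, and write $\HH^\alpha_{Y;K}$ for coefficients in a graded variation of Hodge structure $K$. The following facts are standard.

\begin{lemm}\label{trace}
\begin{enumerate}
\item[(a)] An $\alpha$-equivariant bijective morphism preserves $\HH^\alpha$.
\item[(b)] If a finite group $\Sigma$ acts on $Y$ and commutes with $\alpha$, then $\HH^\alpha_{Y/\Sigma}=\frac1{|\Sigma|}\sum_{\sigma\in\Sigma}\HH^{\alpha\sigma}_Y$.
\item[(c)] If $\alpha$ permutes the factors of a finite product, then $\HH^\alpha$ is a product over the orbits of factors. The orbit of a factor $Y$, of length $\ell$, contributes $(\HH^{\alpha^\ell}_Y)^{[\ell]}$.
\end{enumerate}
Parts \textup{(b)} and \textup{(c)} also hold with equivariant coefficients, taken in \textup{(c)} to be an external product.
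\end{lemm}

\begin{proof}
(a) The morphism is an isomorphism over a dense invariant open subset. Use excision and induction on the dimension.

(b) The cohomology of the quotient is the image of the projector $\frac1{|\Sigma|}\sum\sigma$.

(c) By the K\"unneth formula we may assume that there is one orbit. Identify its factors with $Y$ by the powers of $\alpha$. Then $\alpha$ acts on $H^*_c(Y)^{\otimes\ell}$ by
\[
\xi_1\otimes\dots\otimes\xi_\ell\longmapsto\pm\,\alpha^\ell\xi_\ell\otimes\xi_1\otimes\dots\otimes\xi_{\ell-1}.
\]
In a homogeneous basis, only the tensors $\xi^{\otimes\ell}$ have nonzero diagonal entries. If $\xi$ has cohomological degree $k$, the Koszul sign $(-1)^{k(\ell-1)}$ and the sign $(-1)^{k\ell}$ multiply to $(-1)^k$. The monomial $u^pv^q\mu$ of $\xi$ is raised to the power $\ell$.
\end{proof}

\subsection{Colored points}\label{S2.2}
An \emph{$\bS$-space} $\cX$ is a sequence of quasi-projective varieties $\cX(n)$ with actions of $\bS_n$. For $\alpha$ of finite order commuting with these actions, let
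\[
\HH^{\bS,\alpha}_\cX=\sum_n\frac1{n!}\sum_{\sigma\in\bS_n}\HH^{\alpha\sigma}_{\cX(n)}\,p_{\lambda(\sigma)},
\]
where $\lambda(\sigma)$ is the cycle type. By purity, the coefficient of $u^pv^q$ in $\cH_g$ is $(-1)^{p+q}\sum_n\ch H^{p,q}(\bcM_{g,n})$, where $\ch$ is the Frobenius characteristic.

Let $Y$ be a graded variety whose piece indexed by $\mu=1$ is empty. Put $\cX[Y]=\bigsqcup_n(\cX(n)\times Y^n)/\bS_n$. In this space the marked points are unordered, and each carries an element of $Y$. Lemma \ref{trace}(b),(c) gives at once the familiar composition formula (cf.\ \cite{Get95b,GLM})
\begin{equation}\label{comp}
\HH^\alpha_{\cX[Y]}=\HH^{\bS,\alpha}_\cX\circ\HH_Y .
\end{equation}

Let $T=\{t_1,t_2,\dots\}$ be the set of \emph{colors}, and let $N$ be the set of all monomials. In both sets, each element is graded by itself. An element of $N$ records a possibly empty cluster of coincident colored points. Since $\HH_T=p_1$, we have
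\[
\HH^\alpha_{\cX[T]}=\HH^{\bS,\alpha}_\cX,\qquad \HH_N=\bh .
\]
So the space $\cX[T]$ of colored objects retains all the equivariant information.

\subsection{Families of curves}
For a variation of Hodge structure $V$, let $\sK(V)=\bigotimes_i\bigoplus_k(\wedge^kV)[-k]\,t_i^k$. As a character of $\mathrm{GL}(V)$, with eigenvalues $z_j$, its class is $\prod_j\be(-z_j)$. The dual Cauchy identity and the equation $\partial\be(z)=z\be(z)$ therefore give the identities of classes
\begin{equation}\label{K}
\sK(V)=\sum_\lambda(-1)^{|\lambda|}s_{\lambda'}\,\mathbb S_\lambda V,\qquad \partial\sK(V)=-V\otimes\sK(V).
\end{equation}
In particular, $E$, $F$ and $G$ are the series $\HH_{M;\sK(V)}$.

\begin{lemm}\label{fill}
Let $\pi:\cC\to M$ be a smooth proper family of connected curves over a smooth Deligne--Mumford stack with quasi-projective coarse space. Let $V=R^1\pi_*\QQ$, and let $\mathring\cC$ be the complement of finitely many disjoint sections. If an automorphism $\beta$ of the family has finite order and permutes the sections with cycle lengths $\ell_1,\dots,\ell_r$, then
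\[
\HH^{\bS,\beta}_{\mathring\cC^\bullet}\cdot\bh^{[\ell_1]}\cdots\bh^{[\ell_r]}=\HH^{\bS,\beta}_{\cC^\bullet}=P\cdot\HH^\beta_{M;\sK(V)} .
\]
\end{lemm}

\begin{proof}
Placing a cluster on each of the $m$ sections is an equivariant bijective morphism $\mathring\cC^\bullet[T]\times N^m\to\cC^\bullet[T]$. Lemma \ref{trace}(a),(c) gives the first equality.

The second is Macdonald's formula \cite{Mac62} in a family. The piece of $\cC^\bullet[T]$ indexed by $\prod t_i^{n_i}$ is the fiber product of the relative symmetric powers $\Sym^{n_i}\cC$. The cohomology of its fibers over $M$ is
\[
\bigotimes_i\Sym^{n_i}\big(\QQ\oplus V[-1]\oplus\QQ(-1)[-2]\big).
\]
After summing over all $n_i$, the three summands produce the factors $\bh$, $\sK(V)$ and $\bh(x)$. Now apply the Leray spectral sequence.
\end{proof}

\section{From minimal to maximal weights}\label{S3}

We treat two triples of $\bS$-spaces at the same time. For $g\ge2$, let
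\[
\cX_g(n)=\bcM_{g,n},\qquad \cY_g(n)=\bcM_{g,(0^+)^n}.
\]
For $g=0$, let the spaces be empty for $n<2$, and for $n\ge2$ let
\[
\cX_0(n)=\bcM_{0,n+1},\qquad \cY_0(n)=\PP(\CC^n/\CC)=\PP^{n-2}.
\]
We call the last marked point of $\bcM_{0,n+1}$ the \emph{root}. The space $\cY_0(n)$ parametrizes $n$ points of $\PP^1\smallsetminus\{\infty\}$, not all equal, up to automorphisms fixing the root $\infty$.

In both cases, let $\cU_g\subset\cY_g$ be the locus where the marked points are distinct. Thus $\cU_0(n)=\cM_{0,n+1}$. For $g\ge2$, the ampleness condition shows that $\cU_g(n)$ consists of the stable curves without rational tails.

\begin{proof}[Proof of Theorem A]
Let $R=T\sqcup\cX_0[T]$, so that an element of $R$ is a colored point or a colored rational tail. For $g\ge2$ and for $g=0$, there are bijective morphisms
\[
\cU_g[N\smallsetminus\{1\}]\longrightarrow\cY_g[T],\qquad \cU_g[R]\longrightarrow\cX_g[T].
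\]
The first replaces each marked point by its nonempty cluster. The second colors the marked point, or glues the root of a tail to it. Its inverse on points cuts off the maximal rational tails; for $g=0$, these are the trees attached to the component that contains the root. By \eqref{comp},
\[
\HH^{\bS}_{\cY_g}=\HH^{\bS}_{\cU_g}\circ(\bh-1),\qquad \HH^{\bS}_{\cX_g}=\HH^{\bS}_{\cU_g}\circ\HH_R .
\]
The symmetric series $p_1+O(2)$ form a group under plethysm, so we may define $W$ by $(\bh-1)\circ W=\HH_R$. Then
\begin{equation}\label{XY}
\HH^{\bS}_{\cX_g}=\HH^{\bS}_{\cY_g}\circ W .
\end{equation}
For $g\ge2$, this says that $\cH_g=\cL_g\circ W$.

For $g=0$, the left side of \eqref{XY} is $\HH_R-p_1$. Since $\bS_n$ acts trivially on $H^*(\PP^{n-2})$, the equation reads
\[
(\bh-1)\circ W-p_1=\Big(\sum_{n\ge2}(1+x+\dots+x^{n-2})h_n\Big)\circ W .
\]
This is exactly $Z\circ W=p_1$. The numerical statement follows because $\rk Z^{[\ell]}=0$ for $\ell\ge2$.
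\end{proof}

\section{Minimally weighted pointed curves and stable graphs}\label{S4}

We prove the three assertions of Theorem B in turn.

\subsection{The strata}
A colored minimally weighted curve is obtained from its unpointed stabilization by putting colored points on the smooth locus and inserting a possibly empty colored chain at each node. Fix an identification of the dual graph of the stabilization with $\Gamma$. The isomorphism class of the curve with this identification is then the same as a point of $\mathring\cC^\bullet_{g_w,m_w}[T]$ for each vertex $w$ and a point of $L[T]$ for each edge. Here the sections and the ends of the chains are labeled by half-edges. Two identifications differ by an element of $\Aut\Gamma$. Hence gluing is a bijective morphism from
\[
\Big(\prod_{\text{vertices }w}\mathring\cC^\bullet_{g_w,m_w}[T]\times\prod_{\text{edges}}L[T]\Big)\Big/\Aut\Gamma
\]
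onto the stratum of $\Gamma$ in $\cY_g[T]$. Lemma \ref{trace} gives \eqref{graph}.

\subsection{Chains}
For $n\ge1$, let $Q(n)=(\CC^*)^n/\CC^*\subset L(n)$ be the locus of irreducible chains, on which $\iota$ acts by inversion. Let $Q(0)=\emptyset$, $q=\HH^{\bS}_Q$ and $q'=\HH^{\bS,\iota}_Q$. The isogeny
\[
(\CC^*)^n\longrightarrow Q(n)\times\CC^*,\qquad z\longmapsto([z],z_1\cdots z_n),
\]
commutes with $\bS_n$ and with inversion, and induces an isomorphism on $H^*_c$. By excision in $\PP^1$, the identity and the inversion of $\CC^*$ have traces $x-1$ and $x+1$. Lemma \ref{fill}, for $\PP^1$ with the sections $0$ and $\infty$, now gives
\[
1+(x-1)q=P/\bh^2=\bh(x)\be(-1),\qquad 1+(x+1)q'=P/\bh^{[2]}=\bh(x)\be(1).
\]
A chain is empty, or irreducible, or has two end components with a chain between them. So gluing is a bijective morphism
\[
\mathrm{pt}\ \sqcup\ Q[T]\ \sqcup\ \big(Q[T]\times L[T]\times Q[T]\big)\longrightarrow L[T],
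\]
and it is equivariant if $\iota(a,l,b)=(\iota b,\iota l,\iota a)$. By Lemma \ref{trace},
\[
C=1+q+q^2C,\qquad D=1+q'+q^{[2]}D .
\]
Thus $C=1/(1-q)$ and $D=(1+q')C^{[2]}$, which is \eqref{CD}.

\subsection{Filling in the punctures}
By Lemma \ref{fill}, replacing $A$ by $\bar A$ multiplies the term of $\alpha$ in \eqref{graph} by one factor $\bh^{[\ell]}$ for each $\ell$-cycle of $\alpha$ on the half-edges. An orbit of $\ell$ edges carries one cycle of length $2\ell$ if $\alpha^\ell$ reverses these edges, and two cycles of length $\ell$ otherwise. So replacing $C$ and $D$ by $c=C/\bh^2$ and $d=D/\bh^{[2]}$ divides the term by the same product. This completes the proof of Theorem B. \qed

\section{The genus two case}\label{S5}

\subsection{The vertex terms}
The automorphism $-1$ of an abelian variety acts by $(-1)^n$ on the degree $n$ part of $\sK(V)$. Hence $E$ and $G$ have terms of even degree only.

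\begin{lemm}\label{vertex}
We have $\bar A_{2,0}=PF$, $\bar A_{1,1}=PE$, $\bar A^\beta_{0,3}=P$ for all $\beta$, and
\[
\bar A_{1,2}=P(xE+\partial E),\qquad \bar A^{(12)}_{1,2}=P(xE-\partial E).
\]
If $\beta\in\bS_4$ preserves the partition $12|34$, then $\bar A^\beta_{0,4}$ is $(x-2)P$ for $\beta$ even and $xP$ for $\beta$ odd.
\end{lemm}

\begin{proof}
By Lemma \ref{fill}, $\bar A^\beta_{g,m}=P\cdot\HH^\beta_{\cM_{g,m};\sK(V)}$. This gives the first three values.

The fibers of $\cM_{1,2}\to\cM_{1,1}$ are once-punctured elliptic curves, whose compactly supported cohomology has class $\QQ(-1)-V$. So $\HH_{\cM_{1,2};\sK(V)}=xE+\partial E$ by \eqref{K}. On a genus one curve with marked points $z_1,z_2$, the involution $z\mapsto z_1+z_2-z$ exchanges the two points and acts by $-1$ on $V$. Hence $(12)$ acts by $(-1)^n$ in degree $n$. This fixes $xE$ and changes the sign of $\partial E$.

Finally, $\HH^\beta_{\cM_{0,4}}$ is $1+x$ minus the number of boundary points of $\bcM_{0,4}=\PP^1$ fixed by $\beta$. For the given $\beta$, this number is $3$ in the even case and $1$ in the odd case.
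\end{proof}

\subsection{The seven graphs}
\begin{proof}[Proof of Theorem C]
In genus two, $\sum_w(2g_w-2+m_w)=2$. So $\Gamma$ has one vertex, of type $(2,0)$, $(1,2)$ or $(0,4)$, or two vertices, each of type $(1,1)$ or $(0,3)$. We apply \eqref{graph} with $(\bar A,c,d)$ and use Lemma \ref{vertex}.

The graph $\varnothing$ without edges gives $PF$. Three graphs have a single nontrivial automorphism. For $\Gamma_1$, which has two vertices of genus one, it exchanges the vertices and reverses the edge. For $\Gamma_0$, with one vertex of type $(1,2)$, and for $\Gamma_a$, with vertices of types $(1,1)$ and $(0,3)$, it reverses the loop. This gives the first four lines.

The graph $\Gamma_b$ has one vertex and two loops $\{1,2\}$ and $\{3,4\}$. Its eight automorphisms have the following edge factors; the first four are even.
\[
\begin{array}{ccccc}
\mathrm{id}&(12)(34)&(13)(24),\ (14)(23)&(12),\ (34)&(1324),\ (1423)\\[2pt]
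c^2&d^2&c^{[2]}&cd&d^{[2]}
\end{array}
\]

The theta graph $\Gamma_c$ has automorphism group $\bS_3\times\ZZ/2$. Permutations of the edges of cycle types $1^3$, $21$, $3$ give $P^2$ times $c^3$, $cc^{[2]}$, $c^{[3]}$. Composed with the exchange of the vertices, they give $P^{[2]}$ times $d^3$, $dc^{[2]}$, $d^{[3]}$.

The dumbbell $\Gamma_d$ has the same group as $\Gamma_b$, acting in the same way on the two loops. Its vertices and its bridge contribute $P^2c$ if each loop is preserved, and $P^{[2]}d$ if the loops are exchanged.
\end{proof}

\subsection{Local systems and cusp forms}
We now state the two results on automorphic forms that enter the formula, here as in \cite{Ki}. Let $\delta_k$ be the dimension of the space of cusp forms of weight $k$ for $\mathrm{SL}_2(\ZZ)$. Let $\delta_{j,k}$ be that of the cusp forms of type $\Sym^j\otimes\det^k$ for $\mathrm{Sp}_4(\ZZ)$. A condition in brackets has value $1$ if it holds and $0$ otherwise. Put
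\begin{align*}
\theta_k&=\delta_k(u^{k-1}+v^{k-1}),\\
\theta_{j,k}&=\delta_{j,k}(u^{j+2k-3}+v^{j+2k-3})+\big(\delta_{j,k}-[j=0,\ k\text{ even}]\,\delta_{2k-2}\big)x^{k-2}(u^{j+1}+v^{j+1}).
\end{align*}
The Eichler--Shimura theorem, in its Hodge-theoretic form \cite{Zuc}, gives
\begin{equation}\label{ES}
\HH_{\cM_{1,1}}=x,\qquad \HH_{\cM_{1,1};\Sym^kV}=-1-\theta_{k+2}\quad\text{for even }k>0.
\end{equation}
Let $\mathbb V_{a,b}$ be the symplectic local system on $\cA_2$ with highest weight $a\ge b\ge0$, where $a+b$ is even. Petersen's theorem \cite[Theorem 2.1, Remark 2.2]{Pet} gives
\begin{equation}\label{Pet}
\HH_{\cA_2;\mathbb V_{a,b}}=\tau_{a,b}+\theta_{b+2}-\theta_{a+3}-\delta_{a+b+4}\,x^{b+1}\theta_{a-b+2}-\theta_{a-b,b+3}
\end{equation}
for $(a,b)\ne(0,0)$, where $\tau_{a,b}\in\ZZ[x]$ is
\[
\delta_{a-b+2}+[a>b>0,\ a\text{ even}]-[a=b\text{ odd}]-[b=0]\,x+\delta_{a+b+4}\,x^{b+1}\big((x+1)[a=b\text{ even}]-1\big).
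\]
Classically, \eqref{Pet} also holds for $(a,b)=(0,0)$, with $\tau_{0,0}=x^3+x^2$.

\begin{prop}\label{EFG}
Let $m^\lambda_{a,b}$ be the multiplicity of the $\mathrm{Sp}_4$-representation with highest weight $(a,b)$ in $\mathbb S_\lambda\CC^4$. Then $F=G-\frac12(E^2+E^{[2]})$, and
\[
E=\sum_{a,b}x^b\,\HH_{\cM_{1,1};\Sym^{a-b}V}\,s_{(a,b)'},\qquad
G=\sum_{\lambda,a,b}m^\lambda_{a,b}\,x^{(|\lambda|-a-b)/2}\,\HH_{\cA_2;\mathbb V_{a,b}}\,s_{\lambda'},
\]
where $a\ge b\ge0$, and $a+b$ and $|\lambda|$ are even.
\end{prop}

\begin{proof}
The last two formulas come from decomposing $\mathbb S_\lambda V$ into irreducible local systems, with the Tate twists that make each summand of weight $|\lambda|$. The Torelli map embeds $\cM_2$ in $\cA_2$ as the complement of $[\cM_{1,1}^2/\bS_2]$. On $\cM_{1,1}^2$, the object $\sK(V)$ is the external square of $\sK(V)$ on $\cM_{1,1}$. So the complement contributes $\frac12(E^2+E^{[2]})$ by Lemma \ref{trace}(b),(c).
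\end{proof}

\section{Applications}\label{S6}

Call a symmetric series \emph{Tate} if its coefficients lie in $\QQ[x]$. The series $P,c,d,Z,W$ are Tate. Every $\theta$ in \eqref{ES} and \eqref{Pet} has odd total degree in $u,v$. Hence $E=E_0+E_1$ and $G=G_0+G_1$, where $E_0,G_0$ are Tate and $E_1,G_1$ are odd in $(u,v)$. By Theorem C and Proposition \ref{EFG}, $\cL_2$ is the sum of a Tate series and the two series
\begin{align}
\Lev&=\tfrac12(P^2c-P)E_1^2+\tfrac12(P^{[2]}d-P)E_1^{[2]},\label{ev}\\
\Lodd&=P\Big[G_1+(Pc-1)E_0E_1+\tfrac12(c+d)(x+Pc)E_1+\tfrac12(c-d)\,\partial E_1\Big],\label{odd}
\end{align}
which are respectively even and odd in $(u,v)$. Plethysm with $W$ preserves these three kinds of series. So $\Lev\circ W$ contains all the off-diagonal even cohomology of the spaces $\bcM_{2,n}$, and $\Lodd\circ W$ is their odd cohomology. Moreover $W=p_1+O(3)$, so $f\circ W=f+O(n+2)$ whenever $f=O(n)$.

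Since $L(1)$ is a point and $L(2)=\PP^1$, both $C$ and $D$ equal $\bh\cdot(1+xh_2)+O(3)$. Therefore
\begin{equation}\label{low}
\begin{aligned}
c&=1-p_1+(e_2+xh_2)+O(3),&\qquad P&=1+(1+x)p_1+O(2),\\
d&=1+p_1+(e_2+xh_2)+O(3),&\qquad E_0&=x+O(2).
\end{aligned}
\end{equation}
The first elliptic cusp form has weight $12$, so $E_1=-(u^{11}+v^{11})e_{10}+O(12)$.

\subsection{Even degree}\label{S6.1}
\begin{proof}[Proof of Theorem D]
By \eqref{low}, $P^2c-P=xp_1+O(2)$ and $P^{[2]}d-P=-xp_1+O(2)$. Since $h_2[f]=\frac12(f^2+f^{[2]})$, we obtain
\[
\Lev\circ W=\tfrac12xp_1\big(E_1^2-E_1^{[2]}\big)+O(22)=(u^{23}v+uv^{23})\,p_1h_2[e_{10}]+x^{12}p_1e_{10}^2+O(22).
\]
This determines the off-diagonal even cohomology for all $n\le21$. For $n>21$, the pullback from $\bcM_{2,21}$ is injective, so $H^{23,1}(\bcM_{2,n})\ne0$.

The dimension is $21\cdot\frac12\binom{20}{10}=1939938$. The Schur expansion follows by Pieri's rule from the classical identity $h_2[e_{10}]=\sum_{k\text{ even}}s_{2^k1^{20-2k}}$ \cite[\S I.8]{Mac}.

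Algebraic classes in $H^{24}$ have type $(12,12)$, so they do not span $H^{24}$. Finally, consider the closure in $\bcM_{2,21}$ of the locus of bielliptic curves marked with one fixed point and ten conjugate pairs. It has codimension $12$, and its cohomology class is not tautological by \cite[Theorem 1]{vZ}.
\end{proof}

\begin{rema}
The same formula gives $H^{23,1}$ for every $n$. Modulo $x^2$, \eqref{CD} yields $P^2c-P\equiv x(\bh^2-\bh)$ and $P^{[2]}d-P\equiv x(\bh^{[2]}-\bh)$. As $W\equiv p_1$ modulo $x$, the coefficient of $u^{23}v$ in $\Lev\circ W$ is
\[
\sum_n\ch H^{23,1}(\bcM_{2,n})=e_2[\bh\,e_{10}]-\bh\cdot e_2[e_{10}].
\]
Thus $h^{23,1}(\bcM_{2,n})=\frac12\binom{20}{10}\binom n{20}(2^{n-20}-1)$. For $n=22,23,24$ this gives $64017954$, $1145210066$ and $14724129420$, as in the table of \cite[\S7.5]{Ki}.
\end{rema}

\subsection{Odd degree}\label{S6.2}
We use two known facts. First, if $|\lambda|=a+b$, then $m^\lambda_{a,b}=[\lambda=(a,b)]$, by Weyl's construction \cite[\S17.3]{FH}. Second, for $k\ge3$ and $j+2k\le20$, the only nonzero $\delta_{j,k}$ is $\delta_{0,10}=1$, by the dimension formula of \cite{Tsu} and \cite[\S2.1]{Pet}. The corresponding form $\chi_{10}$ is the Saito--Kurokawa lift of the cusp form of weight $18$.

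\begin{proof}[Proof of Theorem E]
Since $\delta_{14}=0$, the only nonzero $\theta$-term of \eqref{Pet} with $a+b\le10$ is $-\theta_{12}$, for $(a,b)=(9,1)$. So $G_1=-\theta_{12}s_{21^8}+O(12)$. Also $\partial E_1=-\theta_{12}e_9+O(11)$ and $\frac12(c-d)=-p_1+O(3)$. Using \eqref{low} and $p_1e_9=s_{21^8}+e_{10}$ in \eqref{odd}, we find
\begin{align*}
\Lodd&=\theta_{12}P\big[-s_{21^8}-x^2p_1e_{10}-(1+x+xp_1)e_{10}+p_1e_9\big]+O(12)\\
&=-(u^{12}v+uv^{12})\,e_{10}\big(1+2(1+x)p_1\big)+O(12).
\end{align*}
Plethysm with $W$ does not change these terms. As $p_1e_{10}=s_{21^9}+s_{1^{11}}$, this proves the assertions for $n\le11$.

For the classes of type $(p,0)$, set $v=0$. Then $x=0$, $W=p_1$ and $P=C=D=\bh$, so $c=\be(-1)$ and $d=\be(1)$. Thus $\Lev=0$ and $Pc=1$. Moreover $E_1=-\sum_k\theta_ke_{k-2}$, and \eqref{odd} becomes
\[
\frac{\Lodd}{\bh}=\sum_{a,b}\big(\theta_{b+2}-\theta_{a+3}-\theta_{a-b,b+3}\big)s_{(a,b)'}+\sum_{k}\theta_k\sum_{j\ge0\text{ even}}\big(e_{k-3}e_{j+1}-e_{k-2}e_j\big),
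\]
where $k$ and $a+b$ are even. By the Jacobi--Trudi identity, the last parenthesis is $s_{(k-3,j+1)'}$ for $j\le k-4$, and $-s_{(j,k-2)'}$ for $j\ge k-2$. These cancel the terms $-\theta_{a+3}$ and $\theta_{b+2}$ respectively. What remains is
\[
\sum_n\sum_{p>0}u^p\ch H^{p,0}(\bcM_{2,n})=\bh\cdot\sum_{a,b}\delta_{a-b,b+3}\,u^{a+b+3}s_{(a,b)'}=u^{17}s_{2^7}+O(15).
\]
The leading term is that of $(a,b)=(7,7)$, which corresponds to $\chi_{10}$. By the hook length formula, $\dim V_{2^7}=429$.
\end{proof}

\end{document}
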